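# A short proof of homological mirror symmetry for hypersurface cusp singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Keating's mirror theorem for the Milnor fibres of $x^p+y^q+z^r+axyz$, including the construction of the Lefschetz fibration. The fibration is the linear function $x+y+z$. One count of straight triangles in a torus defines a mirror functor for its fibre, and all three of Keating's equivalences follow from this functor. No earlier mirror symmetry theorem is used.

## 1. Introduction

### 1.1. The theorem

Fix positive integers $(p_0,p_1,p_2)=(p,q,r)$, indexed by $\mathbb Z/3$, and put $\sigma=\sum 1/p_i$. For $\sigma\le1$, let $\mathcal T_{p,q,r}$ be the Milnor fibre of the isolated singularity $x^p+y^q+z^r+axyz$, with $a\neq0$. This Liouville domain is well defined up to deformation, independently of $a$ [K1, §2].

**The algebraic side.** Put
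$$R=\mathbb C[u_0,u_1,u_2]/(u_0u_1u_2),\qquad D=\operatorname{Proj}R\subset\mathbb P^2 .$$
Let $D_i$ be the line $u_{i+2}=0$, and let $z_i\in D_i$ be the point where $u_0+u_1+u_2=0$. The surface $Y=Y_{p,q,r}$ is obtained from $\mathbb P^2$ by blowing up $p_i$ times over $z_i$, always on the strict transform of $D$. The final strict transform is anticanonical and isomorphic to $D$. We write $\iota:D\hookrightarrow Y$ for its inclusion.

**The fibre.** Let $M$ be the torus $\mathbb R/3\mathbb Z\times\mathbb R/\mathbb Z$, with oriented coordinates $(s,t)$, punctured at the three points $(i,\frac12)$. It contains the circles
$$L_n=\{t=-ns\}\quad(n\in\mathbb Z),\qquad P_i=\{s=i+\tfrac12\}.$$
Let $\tau=\tau_{P_0}\tau_{P_1}\tau_{P_2}$ be the product of right-handed Dehn twists. Then $\tau L_n$ is isotopic to $L_{n+1}$.

**The total space.** Choose unit complex numbers $\alpha_i$ so that the $p+q+r$ roots of the three equations $\alpha_iw^{p_i}=1$ are distinct. Let $B_\rho\subset\mathbb C^3$ be the closed ball of radius $\rho$, and put
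$$h=\sum\alpha_ix_i^{p_i},\qquad f=x_0x_1x_2+\epsilon h,\qquad X=f^{-1}(\epsilon)\cap B_5,\qquad \Xi=x_0+x_1+x_2 .$$

**Theorem.** *Let $\epsilon>0$ be small.*

**(0)** *If $\sigma\le1$, then $X$ is deformation equivalent to $\mathcal T_{p,q,r}$. For all $p,q,r$, the function $\Xi$ on $X\cap\{|\Xi|\le4\}$ is a Lefschetz fibration with total space deformation equivalent to $X$. Its fibre is $M$, and it has the distinguished collection of vanishing cycles*
$$(V_1,\dots,V_N)=(\underbrace{P_0,\dots,P_0}_{p},\underbrace{P_1,\dots,P_1}_{q},\underbrace{P_2,\dots,P_2}_{r},L_0,L_1,L_2).\tag{1}$$

*Moreover, there are equivalences*

**(A)** $D^\pi\mathrm{Fuk}(M)\simeq\operatorname{Perf}(D)$,

**(B)** $D^b\mathrm{Fuk}^{\to}(\Xi)\simeq D^b\mathrm{Coh}(Y)$,

**(C)** $D^b\mathcal W(X)\simeq D^b\mathrm{Coh}(Y\setminus D)$.

The list (1) is the one in [K2, §3.1], so $\Xi$ is Keating's fibration up to deformation. For $\sigma>1$ she defines $\mathcal T_{p,q,r}$ by this fibration. The theorem therefore contains the main result of [K2] together with that extension.

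### 1.2. Previous proofs

Keating [K2] obtains $\Xi$ by stabilizations and mutations from her earlier analysis of the Milnor fibre [K1]. She deduces (A), by a covering argument, from the mirror theorem of Lekili and Perutz [LPe]. For (B) she also enumerates the polygons bounded by (1) and computes an Ext algebra on $Y$. For (C) she uses a then unpublished localization theorem of Abouzaid and Seidel.

The most economical treatment of all three equivalences that I know is that of Hacking and Keating [HK]. It covers all log Calabi–Yau surfaces with maximal boundary and distinguished complex structure, and uses the stop removal theorem of [GPS2] for (C). It imports (A) from Lekili and Polishchuk [LP1]. It defines the total space abstractly, and refers to [K2] for the identification with the Milnor fibre of a hypersurface cusp.

The proofs in [LPe, LP1] rest on classifying $A_\infty$-structures. Another proof of (A) passes through Auslander orders [LP2]. Gammage and Le [GL] and Pascaleff [P] prove equivalences of type (C) by gluing local mirror equivalences.

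### 1.3. What is new

The equivalences are Keating's. The contribution here is a proof with three simplifications.

1. The fibration is a linear function on an explicit hypersurface. Its vanishing cycles are read off from the equation, without the analysis in [K1] or any stabilization.
2. Statement (A) is proved directly, from the ring $R$ and Serre's theorem on graded modules. This needs no classification of $A_\infty$-structures, noncommutative resolution or descent.
3. The same triangle count treats the vanishing cycles and the arcs needed for (C), and is independent of $p,q,r$. No higher product and no Ext algebra on $Y$ is computed.

Several ideas are borrowed. Taking $|a|$ large to control the Milnor ball comes from Kasuya, Kodama, Mitsumatsu and Mori [KKMM, §1.3], who also cite earlier work of Kasuya and Mori. Computing coordinate rings from straight triangles appears in [Z, LPe]. The split-generation argument is Seidel's [S, Corollary 5.8]. Restricting an exceptional collection to $D$, and then localizing, is the strategy of [K2, HK], following Seidel.

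### 1.4. Conventions

Categories are $\mathbb C$-linear, $\mathbb Z$-graded and taken with their dg or $A_\infty$ enhancements. Functors on sheaves are derived. We use the same letter for a Liouville domain and its completion. As in [HK], wrapped categories are those of [GPS1, GPS2].

The *directed subcategory* on a sequence of objects $K_j$ keeps $\hom(K_i,K_j)$ for $i<j$ and the scalar multiples of the identities, and has no other morphisms. By definition, $\mathrm{Fuk}^\to(\Xi)$ is the directed subcategory of $\mathrm{Fuk}(M)$ on (1). As in [S], vanishing paths are ordered clockwise, and vanishing cycles carry the nontrivial (bounding) spin structure.

The Liouville forms on a compact oriented surface with boundary form a convex set, and isotopic exact circles are Hamiltonian isotopic. We may therefore choose the Liouville form on $M$ freely, and need only know curves up to isotopy.

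## 2. The fibration: proof of (0)

We use one general theorem [GP, §1.1 and §6]. A holomorphic Lefschetz fibration of a Stein domain with corners, with fibre $F$, has a smoothed total space which is deformation equivalent to $F\times\mathbb C$ with Weinstein handles attached. The handles are attached along Legendrian lifts of the vanishing cycles, in the directions of the vanishing paths.

We also use the following formula. On a surface $x_0x_1x_2=\epsilon g$, at a point where $g\ne0$, the differential of the defining equation is a nonzero multiple of
$$\beta=\sum_i\Big(\frac1{x_i}-\frac{\partial_ig}{g}\Big)dx_i.\tag{2}$$

### 2.1. The Milnor fibre

**Lemma 1.** *For small $\epsilon$ the following hold.*

*(a) Let $0\le\eta\le1$, and let $\Omega$ be a smooth convex domain with $B_2\subset\Omega\subset B_5$. Then $f^{-1}(\epsilon\eta)$ is smooth along $\partial\Omega$ and transverse to it.*

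*(b) If $\sigma\le1$, then $f$ has no critical point in $B_5\setminus0$, and $f^{-1}(0)$ is transverse to $\partial B_\rho$ for $0<\rho\le5$.*

*Proof.* (a) The outward unit normal $n$ at $v\in\partial\Omega$ satisfies $\langle n,v\rangle\ge2$. So it suffices to show that, at every $v\in f^{-1}(\epsilon\eta)$ with $2\le|v|\le5$, we have $df_v\neq0$ and $\operatorname{dist}(v,\ker df_v)<1$.

Suppose not, and take a convergent sequence of counterexamples $(\epsilon,\eta,v)$ with $\epsilon\to0$. The limit point $v_\infty$ satisfies $x_0x_1x_2=0$. If only one of its coordinates vanishes, then $\ker df_v$ tends to the coordinate plane containing $v_\infty$, a contradiction.

Otherwise $v_\infty$ lies on an axis. There $g=\eta-h$ is nonzero, because $|v_\infty|\ge2$. By (2), $|\beta|\to\infty$ while $\beta(v)=3-dg(v)/g$ stays bounded. So the distance $|\beta(v)|/|\beta|$ tends to $0$, again a contradiction.

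(b) At a point $v\ne0$ violating (b), we have $\partial_if=\mu\bar x_i$ for all $i$, with $\mu=0$ or $f(v)=0$. Put $m=x_0x_1x_2$. Then
$$m+\epsilon p_i\alpha_ix_i^{p_i}=\mu|x_i|^2 .$$
If $f(v)=0$, dividing by $p_i$ and summing gives $(\sigma-1)m=\mu\sum|x_i|^2/p_i$. In both cases, then, $\mu=-\nu m$ for some real $\nu\ge0$. Hence
$$\epsilon p_i|x_i|^{p_i}=|m|\,(1+\nu|x_i|^2).$$
Since $v\neq0$, this gives $m\ne0$, and also $|x_i|\ge(|m|/\epsilon p_i)^{1/p_i}$. Multiplying these three inequalities gives
$$|m|^{1-\sigma}\ge\prod(\epsilon p_i)^{-1/p_i}.$$
The left side is at most $125$, so this fails for small $\epsilon$. ∎

Suppose $\sigma\le1$. A diagonal unitary change of variables turns $f/\epsilon$ into $x^p+y^q+z^r+axyz$ with $|a|=1/\epsilon$. By (b), $B_5$ is a Milnor ball. By (a) and (b), the sets $f^{-1}(\epsilon\eta)\cap B_5$ for $0<\eta\le1$ form a smooth family of Stein domains. So $X$ is the Milnor fibre.

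Now let $\sigma$ be arbitrary. The convex set $B_5\cap\{|\Xi|\le4\}$ contains $B_2$ in its interior, since $2\sqrt3<4$. Round it off to a strictly convex domain, and expand that to $B_5$ through strictly convex domains. By (a), this deforms the smoothing of $X\cap\{|\Xi|\le4\}$ to $X$ through Stein domains.

### 2.2. The vanishing cycles

Embed $X=X_1$ in the family
$$X_\delta=\{x_0x_1x_2=\epsilon g\}\cap B_5,\qquad g=1-\delta h,\quad 0\le\delta\le1 .$$
All estimates below are uniform in $\delta$.

For $|w|\le4$, the fibre of $\Xi$ over $w$ is a perturbation of the three lines $\{x_0x_1x_2=0,\ \Xi=w\}$. These lines are transverse to $\partial B_5$. They meet only at the interior points $we_i$, where $e_0,e_1,e_2$ is the standard basis. So $\Xi$ is a fibration apart from critical points, and those lie close to the points $we_i$.

**The annulus $\frac12\le|w|\le4$.** Here the lines form a triangle. By the holomorphic Morse lemma with parameters, the fibre has a local equation $y_1y_2=k_i(w)$ near the vertex $we_i$, where $k_i$ is holomorphic and
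$$k_i(w)=\epsilon\big(g(we_i)+O(\epsilon)\big)=\epsilon\big(1-\delta\alpha_iw^{p_i}+O(\epsilon)\big).$$
A smooth fibre thus consists of three discs joined cyclically by three necks. It is a torus with three holes. Call the core circles of the necks $P_i$. Their isotopy classes are preserved as $w$ and $\delta$ vary through smooth fibres over the annulus.

For $\delta=1$, the function $k_i$ has exactly $p_i$ zeros in the annulus, all simple. Each gives a nondegenerate critical point with vanishing cycle $P_i$. The critical values are distinct by the choice of the $\alpha_i$. For $|w|=\frac12$, the fibre is smooth for every $\delta$.

**The disc $|w|\le\frac12$.** Here $g$ is bounded away from $0$ near the points $we_i$. By (2), at a critical point the differences $1/x_i-1/x_j$ are bounded as $\epsilon\to0$. Since $x_0x_1x_2=\epsilon g\to0$, it follows that all $x_i\to0$ and $x_i/x_j\to1$. So $\epsilon^{-1/3}(x_0,x_1,x_2)$ approaches one of the three points $\zeta^k(1,1,1)$, where $\zeta=e^{2\pi\sqrt{-1}/3}$.

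After this rescaling, $X_\delta$ converges on compact sets to $\{x_0x_1x_2=1\}$. On that surface the three points are nondegenerate critical points of $\Xi$. Hence, for every $\delta$, there are exactly three critical points over the disc. They are nondegenerate, with values $\epsilon^{1/3}(3\zeta^k+o(1))$. We may therefore compute their vanishing cycles at $\delta=0$.

**The case $\delta=0$.** Take $w=\frac12$ as base point. For $k=0,1,2$, let the $k$-th vanishing path follow the circle $|w|=\frac12$ anticlockwise to $\zeta^k/2$, and then go radially inwards. After a slight push-off these paths are disjoint and in clockwise order.

The positive real locus $\{x_i>0,\ x_0x_1x_2=\epsilon,\ \Xi\le\frac12\}$ is a Lagrangian disc over the path $k=0$, so it is the thimble. Its boundary $L$ is close to the perimeter of the real triangle $\{x_i\ge0,\ \Xi=\frac12\}$, and so runs once through each neck. Cutting the fibre along $L$ and the $P_i$ leaves three squares, each with one hole. Thus there is an oriented identification of the fibre with $M$ which takes $L$ to $L_0$ and preserves the names $P_i$.

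The symmetry $v\mapsto\zeta v$ carries this thimble to the other two radial thimbles. For $|w|=\frac12$, the unitary map $v\mapsto v/2w$ identifies the fibre over $w$ with
$$\{x_0x_1x_2=\epsilon(2w)^{-3},\ \Xi=\tfrac12\}\cap B_5 .$$
At $w=\zeta^k/2$ it takes the radial vanishing cycle to $L$. As $w$ returns clockwise to $\frac12$, the smoothing parameter $\epsilon(2w)^{-3}$ makes $k$ anticlockwise turns. By the Picard–Lefschetz formula at the three nodes, the monodromy is $\tau^k$. So the $k$-th vanishing cycle is $\tau^kL_0=L_k$.

Finally, choose the paths in the annulus to precede these three. Their vanishing cycles can be made pairwise disjoint, so Hurwitz moves reorder them freely. This gives (1) and proves (0). ∎

## 3. The fibre: proof of (A)

Choose the Liouville form on $M$ to be radial near the punctures and, by averaging, invariant under the finite group generated by $(s,t)\mapsto(s+1,t)$ and $(s,t)\mapsto(-s,-t)$. Each $L_n$ and each $P_i$ is reversed by an element of this group, and is therefore exact.

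We also need the arcs joining adjacent punctures,
$$\gamma_{i,b}=\{t=\tfrac12-bs,\ i<s<i+1\}\qquad(b\in\mathbb Z).$$
They are objects of $\mathcal W(M)$, which contains $\mathrm{Fuk}(M)$ as a full subcategory. Morphisms out of a compact object are ordinary Floer complexes.

Grade $M$ by the horizontal line field. Give each of our curves its constant phase in $[-\frac12,\frac12)$, so that $P_i$ has slope $-\infty$. If $K$ has greater slope than $K'$, all generators of $CF^*(K,K')$ then have degree $0$.

For generators of degree $0$, the product counts immersed triangles in $M$ with sign $(-1)^\ell$. Here $\ell$ is the number of times the boundary passes the marked points recording the spin structures [S, §13]. Fix an irrational $s_*$, and mark each nonvertical curve where it meets $s=s_*$. (On an arc, the mark only changes a trivialization.) Mark each $P_i$ at an irrational height.

### 3.1. The triangle count

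**Lemma 2.** *(a) For $a<b$ there are isomorphisms $HF^*(L_a,L_b)\cong R_{b-a}$, in cohomological degree $0$, under which composition is multiplication in $R$.*

*(b) Let $K$ be $L_b$, $\gamma_{i,b}$ or $P_i$. For $n\gg0$, $HF^*(L_{-n},K)$ lies in cohomological degree $0$. The graded $R$-module $\bigoplus_nHF^0(L_{-n},K)$ agrees for $n\gg0$ with, respectively,*
$$R(b),\qquad (R/u_{i+2})(b-1),\qquad R/(u_{i+2},\,u_i+u_{i+1}).$$

*Proof.* Consider the product of a point of $L_a\cap L_b$ and a point of $L_b\cap K$, where the slopes of $L_a,L_b,K$ decrease. In the unpunctured torus, the contributing triangles lift to straight triangles in $\mathbb R^2$. Up to deck transformations, there is one for each way of lifting the two inputs to a common lift of $L_b$. A triple point counts as a small triangle, as one sees by perturbing one line.

Let $s_1,s_2$ be the $s$-coordinates of the lifted inputs. The output has coordinate $s_3$ between them. If $K$ has slope $-c$, then
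$$(c-a)s_3=(b-a)s_1+(c-b)s_2.\tag{3}$$

*The triangle avoids the punctures if and only if $s_1$ and $s_2$ lie in a common interval $[j,j+1]$ with $j\in\mathbb Z$.* To see this, note that a side on $P_i$ or on an arc never meets a line $s=j$, and a side on some $L_n$ meets it at integer height. So if such a line crosses the interior of the triangle, it does so in a segment with distinct integer endpoints, which contains a puncture. Otherwise the triangle meets these lines only in vertices at integer height, and contains no puncture.

The nonvertical sides cross each lift of the line $s=s_*$ either twice or not at all. So the sign is $+$, unless a vertical side passes the mark on $P_i$.

*The case $K=L_c$.* Put $m=b-a$. The points of $L_a\cap L_b$ lie at $s=i+k/m$, for $0\le k\le m$. Label this point by the monomial $u_i^{m-k}u_{i+1}^k$. This is a bijection onto the monomial basis of $R_m$. Two monomials have nonzero product in $R$ exactly when their points lie over a common interval $[i,i+1]$. In that case there is one triangle, and (3) says that the exponents add. This proves (a) and the first case of (b).

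*The case $K=\gamma_{i,b}$.* Put $m=n+b$. The points of $L_{-n}\cap K$ lie at $s=i+(k+\frac12)/m$, for $0\le k<m$. Label this point by $u_i^{m-1-k}u_{i+1}^k$. By the criterion above, $u_{i+2}$ acts by zero. By (3), $u_i$ and $u_{i+1}$ act by multiplication.

*The case $K=P_i$.* Each $L_{-n}$ meets $P_i$ once, and again $u_{i+2}$ acts by zero. Each of $u_i$ and $u_{i+1}$ acts by a single triangle. The vertical sides of these two triangles are complementary halves of $P_i$, so exactly one contains the mark. Hence $u_i$ and $u_{i+1}$ act by isomorphisms of opposite sign. ∎

### 3.2. Generation

**Lemma 3.** *For every $n$, the objects $L_n$ and $L_{n+1}$ split-generate $\mathrm{Fuk}(M)$.*

*Proof.* For an exact circle $V$ with the nontrivial spin structure, and any compact $K$, there is an exact triangle [S, Corollary 17.17]
$$HF^*(V,K)\otimes V\to K\to\tau_VK .$$
The $P_i$ are disjoint, so there is a map $L_n\to L_{n+1}$ whose cone is a direct sum of shifts of $P_0,P_1,P_2$. Thus $L_n$ and $L_{n+1}$ split-generate the $P_i$, and hence also $L_0$.

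Use linear coordinates centred at the puncture $(0,\frac12)$. Through maps fixing the punctures, $\tau_{L_0}$ and $\tau$ are isotopic to linear shears. So $\phi=\tau_{L_0}\tau$ is isotopic to
$$\begin{pmatrix}1&3\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-1&1\end{pmatrix}.$$
This matrix has trace $-1$, so it has order $3$ and no real eigenvector. Any lift of its action on $\mathbb{RP}^1$ to the line of phases therefore moves all points in the same direction. The cube of that lift is a nonzero translation. Hence $\phi^3K\cong K[d]$ with $d\neq0$, for every compact $K$.

The exact triangles give a map $K\to\phi^6K\cong K[2d]$ whose cone is generated by $L_0$ and the $P_i$. This map is zero, since $HF^{2d}(K,K)=0$. So $K[1]$ is a summand of the cone. ∎

### 3.3. The functor

**Proposition 4.** *There is an $A_\infty$-functor $\Phi:\mathcal W(M)\to D(\mathrm{QCoh}\,D)$ with*
$$\Phi L_b\cong\mathcal O_D(b),\qquad \Phi\gamma_{i,b}\cong\mathcal O_{D_i}(b-1),\qquad\Phi P_i\cong\mathcal O_{z_i}.$$
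*It is a quasi-isomorphism on $\hom(K',K)$ whenever $K'$ is compact and $K$ is one of these objects.*

*Proof.* Take a minimal, strictly unital model of $\mathcal W(M)$. Let $\mathcal R$ be its directed subcategory on $(L_n)_{n\in\mathbb Z}$. This lies in degree $0$, so it has no higher products. By Lemma 2(a), it is the ordinary linear category with $\hom(L_a,L_b)=R_{b-a}$. Its derived category of right modules is therefore the derived category of graded $R$-modules.

Define $\Phi$ by restricting the Yoneda module to $\mathcal R$ and passing to the associated sheaf:
$$\Phi K=\Big(\bigoplus_n\hom(L_{-n},K)\Big)^{\sim}.$$
Passing to the associated sheaf is exact and depends only on large $n$. So Lemma 2(b) gives the stated images.

Let $K$ be one of these objects, and let $Q$ be its module from Lemma 2(b). An element $\xi\in HF^0(L_{-n},K)=Q_n$ induces multiplication by $\xi$ from $R(-n)$ to $Q$ in high degrees. So for $n\gg0$ the map
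$$\Phi:HF^*(L_{-n},K)\to\operatorname{Ext}^*_D(\mathcal O(-n),\widetilde Q)$$
is the canonical map $Q_n\to H^*(D,\widetilde Q(n))$. Since $Q$ is finitely generated, Serre's theorem says that this is an isomorphism for $n\gg0$.

The objects $K'$ for which $\Phi$ is a quasi-isomorphism on $\hom(K',K)$ are closed under shifts, cones and summands. They include $L_{-n}$ for all $n\gg0$. By Lemma 3, they include every compact object. ∎

The $L_b$ split-generate $\mathrm{Fuk}(M)$, so $\Phi$ is fully faithful on $D^\pi\mathrm{Fuk}(M)$. Its image is the thick subcategory generated by the $\mathcal O_D(b)$. This is $\operatorname{Perf}(D)$, because powers of a very ample line bundle split-generate the perfect complexes on a projective scheme [O2, Theorem 4]. This proves (A). ∎

## 4. The directed category: proof of (B)

The collection $\mathcal O,\mathcal O(1),\mathcal O(2)$ on $\mathbb P^2$ is full and exceptional [B]. If $\pi$ blows up a point of a smooth surface, with exceptional curve $C$, then $\mathcal O_C(C)$ followed by the pullback of a full exceptional collection is again full and exceptional [O1]. Iterating gives a full exceptional collection $E_1,\dots,E_N$ on $Y$.

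Each exceptional curve over $z_i$, when it is created, meets the strict transform of $D$ transversally at the single point $z_i$. So $\mathcal O_C(C)$ restricts to $\mathcal O_{z_i}$ on $D$. Blow up first over $z_2$, then over $z_1$, then over $z_0$. By (1) and Proposition 4,
$$\iota^*E_j\cong\Phi V_j\qquad(1\le j\le N).\tag{4}$$

Since $\mathcal O_Y(-D)\cong\omega_Y$, there is an exact triangle
$$R\mathrm{Hom}_Y(E_i,E_j\otimes\omega_Y)\to R\mathrm{Hom}_Y(E_i,E_j)\to R\mathrm{Hom}_D(\iota^*E_i,\iota^*E_j).$$
For $i<j$ the first term vanishes, because it is Serre dual to $R\mathrm{Hom}_Y(E_j,E_i)=0$.

So $\iota^*$ identifies the full subcategory on the $E_j$ with the directed subcategory on the $\iota^*E_j$. By (4) and (A), the latter is $\mathcal A:=\mathrm{Fuk}^\to(\Xi)$. Since the $E_j$ generate, we obtain an equivalence
$$D^b\mathrm{Coh}(Y)\xrightarrow{\ \sim\ }D^b\mathcal A,\qquad G\mapsto R\mathrm{Hom}_Y(E_\bullet,G),\tag{5}$$
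where objects of $D^b\mathcal A$ are viewed as $\mathcal A$-modules. This proves (B). ∎

## 5. The wrapped category: proof of (C)

The six arcs $\gamma_{i,0},\gamma_{i,1}$ cut $M$ into three discs. Choose a Weinstein structure on $M$ whose cocores are these arcs, up to isotopy. Let $\lambda$ be its Liouville form, $Z$ its Liouville field and $\Gamma$ its core.

The contact boundary of $M\times\mathbb C$ contains $M\times S^1$, with contact form $\lambda+d\theta$. By §2, $X$ is obtained by attaching handles along Legendrian lifts of the $V_j$, which we place near angles $\pi>\theta_1>\dots>\theta_N>0$. Let $\mathfrak f=\Gamma\times\{0\}\subset\partial_\infty X$.

We use the following general facts about wrapped categories.

* **(W1) Thimbles.** The cocores $C_N,\dots,C_1$ of these handles are Lefschetz thimbles, and form a full exceptional collection in $D^b\mathcal W(X,\mathfrak f)$ [GPS1, §1; GPS2, Corollary 1.17].
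* **(W2) Stop removal.** $\mathcal W(X)$ is the quotient of $\mathcal W(X,\mathfrak f)$ by the linking discs $\Delta_\gamma$, one for each cocore $\gamma$ of $M$. The disc $\Delta_\gamma$ is the product of $\gamma$ with an arc in $\mathbb C$ separating the direction $\theta=0$ from the handles [GPS2, Theorem 1.20 and §1.4].
* **(W3) Künneth.** The functor $K\mapsto K\tilde\times\sqrt{-1}\,\mathbb R$ from $\mathcal W(M)$ to $\mathcal W(M\times\mathbb C,\Gamma\times\{0,\pi\})$ is fully faithful. Here $\tilde\times$ denotes the product, perturbed to be cylindrical at infinity [GPS2, Theorem 1.5].
* **(W4) Wrapping.** A positive wrapping of $K$ whose boundary converges into the stop is cofinal. If it never meets $\partial_\infty K'$, then $HF^*(K,K')\to HW^*(K,K')$ is an isomorphism [GPS1, §3; GPS2, §2].
* **(W5) No escape.** Let $W$ be a Liouville subdomain, with $J$ of contact type along $\partial W$. Suppose that the Liouville form vanishes on the given Lagrangians outside the interior of $W$. Then holomorphic polygons with all corners in $W$ stay in $W$ [AS, Lemma 7.2].

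The next lemma is a form of the familiar comparison between thimbles and vanishing cycles. We include a proof because we need it for the arcs too.

**Lemma 5.** *There is an equivalence $D^b\mathcal W(X,\mathfrak f)\simeq D^b\mathcal A$ which sends each $\Delta_\gamma$, suitably graded, to the module $\hom_{\mathcal W(M)}(V_\bullet,\gamma)$.*

*Proof.* Put $V_{N+1}=\gamma$ and choose $0<\theta_{N+1}<\theta_N$. In $M\times\mathbb C$, let
$$S_j=V_j\,\tilde\times\,e^{\sqrt{-1}\theta_j}\mathbb R\qquad(1\le j\le N+1).$$
Take a Liouville domain $W\subset M\times\mathbb C$ so large that the $S_j$ are disjoint and cylindrical outside its interior. Perturb them inside $W$ to be transverse.

For $j\le N$, the two ends of $S_j$ are Legendrian lifts of $V_j$ near the angles $\theta_j$ and $\theta_j+\pi$. Build $X$ by attaching the $j$-th handle to $W$ along the first of these ends. Capping that end with the core of the handle turns $S_j$ into a Lagrangian disc $T_j\subset X$. The spin structure extends over the cap, because it is the bounding one on $V_j$. Put $T_{N+1}=S_{N+1}$, which is $\Delta_\gamma$ by (W2).

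On $M\times(\pi,2\pi)$, the vector field $-Z+(2\pi-\theta)\partial_\theta$ is contact, with positive Hamiltonian $2\pi-\theta$. Its flow increases $\theta$ and drives every compact set into $\mathfrak f$. For $i\le N$ it therefore wraps $T_i$ cofinally, without meeting the boundary of any $C_j$, or of any $T_j$ with $j>i$. By (W4), the morphisms from $T_i$ to these objects need no wrapping.

In particular, $HW^*(T_i,C_j)$ is one-dimensional for $i=j$ and zero otherwise. This property characterizes, up to shifts, the exceptional collection dual to the one in (W1). So $T_1,\dots,T_N$ is a full exceptional collection.

The same wrapping argument applies to the $S_j$ in $(M\times\mathbb C,\Gamma\times\{0,\pi\})$, with each end flowing to the next stop. So the directed subcategories on $(T_1,\dots,T_{N+1})$ and on $(S_1,\dots,S_{N+1})$ are both computed without wrapping. All intersection points lie in $W$, where $T_j=S_j$. By (W5), so do all holomorphic polygons. The two directed categories therefore coincide.

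Finally, $S_j$ is isotopic to $V_j\tilde\times\sqrt{-1}\,\mathbb R$ in the complement of the two stops. By (W3), this common directed category is the directed subcategory of $\mathcal W(M)$ on $(V_1,\dots,V_N,\gamma)$. So $G\mapsto\hom(T_\bullet,G)$, with $\bullet\le N$, is the required equivalence. ∎

By Proposition 4, equation (4) and adjunction, there are quasi-isomorphisms of $\mathcal A$-modules
$$\hom_{\mathcal W(M)}(V_\bullet,\gamma)\simeq R\mathrm{Hom}_D(\iota^*E_\bullet,\Phi\gamma)\simeq R\mathrm{Hom}_Y(E_\bullet,\iota_*\Phi\gamma).$$
Lemma 5 and (5) thus give an equivalence $D^b\mathcal W(X,\mathfrak f)\simeq D^b\mathrm{Coh}(Y)$ which sends $\Delta_\gamma$ to $\iota_*\Phi\gamma$. The six linking discs go to the six sheaves $\mathcal O_{D_i}(-1)$ and $\mathcal O_{D_i}$.

These sheaves generate the subcategory $D^b_D(Y)$ of complexes supported on $D$. Indeed, $\mathcal O(-1)$ and $\mathcal O$ generate the derived category of $D_i\cong\mathbb P^1$, and every coherent sheaf supported on $D$ has a finite filtration whose quotients are pushed forward from the $D_i$. By (W2) and the standard localization sequence for coherent sheaves,
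$$D^b\mathcal W(X)\simeq D^b\mathrm{Coh}(Y)/D^b_D(Y)\simeq D^b\mathrm{Coh}(Y\setminus D).$$
This proves (C), and completes the proof of the theorem. ∎
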